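\documentclass[12pt,sort&compress]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\upshape\bfseries Remark}
\newtheorem{example}[theorem]{\upshape\bfseries Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\qA}{\mathcal{A}}
\newcommand{\qB}{\mathcal{B}}
\newcommand{\qC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\DeclareMathOperator{\Span}{span}
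\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\vect}{vect}
\DeclareMathOperator{\Herm}{Herm}

\begin{document}

\begin{frontmatter}

\title{Curves with Rational Rotation-Minimizing Frames:\\
Construction, Classification, and Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rational space curves that carry a rational rotation-minimizing frame (RRMF curves). The non-planar ones are all given by one formula in three free rational functions. In order to classify them by degree, we prove that a Pythagorean hodograph curve with prescribed speed and twist exists if and only if a linear matrix inequality is solvable. As a consequence, the polynomial RRMF curves of a given speed are finite in number and are governed by the lattice points of a convex body. We determine all lattice points that can occur, and with them all possible degrees of the frame. The RRMF quintics turn out to form infinitely many families, which we list explicitly. Finally, every smooth regular arc can be approximated, with Hermite interpolation of any order for both curve and frame, by polynomial RRMF curves, and every knot type contains a closed rational RRMF curve.
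\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

An orthonormal frame that moves along a space curve, with its first vector tangent to the curve, is called rotation-minimizing if it never spins about this tangent \cite{bishop75}. Such frames are the natural choice for sweeping a profile or for guiding a tool or a camera. They are defined by a differential equation and usually have to be computed numerically \cite{wang08}. Since design systems work with rational functions, one would like to know which curves have a \emph{rational} rotation-minimizing frame, and whether there are enough of these RRMF curves for free-form design. They are necessarily Pythagorean hodograph (PH) curves \cite{farouki08}.

Rational PH curves are by now well understood. They were obtained as edges of regression in \cite{FaroukiSir11}. Kalkan, Scharler, Schröcker, and Šír \cite{kalkan22} described them as trajectories of rational framing motions: one prescribes the spherical part of the motion by a quaternion polynomial $\qA$ and finds the translational part from linear equations. They proposed to extend this to bases of the solution spaces, interpolation, rational arc length, and rotation-minimizing frames. The first three topics were treated in \cite{SS-partial,SS-optimal,SS-three}. The fourth is of a different nature, because it imposes a non-linear condition on $\qA$ itself.

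This condition was formulated by Han \cite{han08}. If $\qA$ has degree $m$, it asks for an auxiliary complex polynomial, of some degree $\ell$, that cancels the spin of the Euler--Rodrigues frame of $\qA$. Non-planar solutions need $m\ge2$ \cite{han08}, and $m\ge3$ if $\ell=0$ \cite{choi02}. Quintic curves ($m=2$) were found with $\ell=2$ in \cite{FGMS09} and with $\ell=1$ in \cite{FS12}. These two classes were thought to be exhaustive on the basis of the inequality $\ell\le m$ stated in \cite{FS10}. The inequality was later restated as a conjecture \cite{FS13} and then refuted by Cheng and Sakkalis \cite{cheng16}. This reopened the classification even for quintics.

The most general result known to us is due to Farouki, Gentili, Giannelli, Sestini, and Stoppato \cite{FGGSS17}. They reduce the problem to quaternion polynomials whose Euler--Rodrigues frame is already rotation-minimizing, describe these by a system of quadratic equations, solve the system in degrees three and four, and give examples in every higher degree. Rational RRMF curves have been derived from known ones in \cite{barton10,FaroukiSir20}, and interpolation of two poses by quintics is studied in \cite{FGMS12}. See \cite{farouki16} for a survey.

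We give three answers to the questions above. The first is a formula, free of constraints and integrals, for all non-planar rational RRMF curves (Theorem~\ref{th:formula}). It rests on the observation that rotation-minimizing frames are Legendrian curves in projective three-space, so that a classical representation of those curves \cite{bryant82} applies.

The formula gives no control over degrees. Our second and central answer does. We show that the quadratic equations for a quaternion polynomial with prescribed speed and twist can be solved \emph{exactly} by a semidefinite program (Theorem~\ref{th:speed-twist}). To an RRMF curve we attach an integer vector, its spectrum. The spectra that belong to a given speed are the lattice points of a convex body (Theorem~\ref{th:lattice}), and an integer vector occurs in degree $m$ if and only if its sum has absolute value less than $m$ (Theorem~\ref{th:spectra}). Thus \emph{every} $\ell\ge1$ occurs for every $m\ge2$, and no finite system of polynomial equations and inequalities characterizes the RRMF curves of a given degree. The complete list of quintics is Theorem~\ref{th:quintics}.

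The third answer is that RRMF curves are as flexible as one could hope. They approximate every smooth rotation-minimizing motion and match any finite amount of Hermite data (Theorem~\ref{th:density} and Corollary~\ref{cor:knots}).

Section~\ref{sec:preliminaries} fixes notation and introduces the spectrum. The formula is derived in Section~\ref{sec:formula}, the existence theorem in Section~\ref{sec:existence}, the classification in Section~\ref{sec:classification}, and the approximation results in Section~\ref{sec:density}. Section~\ref{sec:examples} contains examples.

\section{Preliminaries}
\label{sec:preliminaries}

We identify $\R^3$ with the vectorial quaternions and $\CC$ with $\Span(1,\qi)\subset\HH$. A star denotes quaternion conjugation, and a bar denotes conjugation of the coefficients of a complex polynomial. We write $\qA\in\HH[t]$ as
\[
  \qA=u+v\qi+p\qj+q\qk=a+\qj b,\qquad a=u+v\qi,\quad b=p-q\qi .
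\]
Its \emph{speed} $\sigma$ and its \emph{twist} $\tau$ are the real polynomials
\[
  \sigma=\qA\qA^*=a\bar a+b\bar b,\qquad
  \tau=\IM(\bar aa'+\bar bb')=uv'-u'v-pq'+p'q .
\]
Using $c\qj=\qj\bar c$ for $c\in\CC$ one finds
\begin{align}
  \qA\qi\qA^*&=(a\bar a-b\bar b)\qi-2\qk\,\bar ab, \label{eq:hopf}\\
  \qA^*\qA'&=\tfrac12\sigma'+\tau\qi+\qj(ab'-a'b). \label{eq:velocity}
\end{align}
The \emph{(Euler--Rodrigues) frame} of $\qA\ne0$ is
\[
  (\vec e_1,\vec e_2,\vec e_3)=(\qA\qi\qA^{-1},\qA\qj\qA^{-1},\qA\qk\qA^{-1}).
\]
Its angular velocity, in moving coordinates, is the vector part $2\vect(\qA^{-1}\qA')$. Hence $\vec e_2'\cdot\vec e_3=2\tau/\sigma$, and the frame is a \emph{rotation-minimizing frame (RMF)} if and only if $\tau=0$. All this also makes sense for rational or smooth quaternion functions. A real factor changes neither the frame nor $\tau/\sigma$. A constant unit quaternion as left factor rotates the frame and preserves $\sigma$ and $\tau$. With $\vec x=(u,p)$ and $\vec y=(v,-q)$ we have
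\begin{equation}
  \label{eq:bilinear}
  \tau=\vec x\cdot\vec y'-\vec x'\cdot\vec y .
\end{equation}

We call $\qA$ \emph{reduced} if $a$ and $b$ are coprime. This is the notion ``reduced with respect to $\qi$'' of \cite{kalkan22}, and it implies $\sigma>0$ on $\R$. We use the following facts from \cite[Theorems~3.5 and~3.6 and their proofs]{kalkan22}: every non-constant rational PH curve satisfies
\begin{equation}
  \label{eq:hodograph}
  \vec r'=\lambda\,\qA\qi\qA^*
\end{equation}
with $\qA$ reduced and $\lambda\in\R(t)$, and for reduced $\qA$ the hodograph $\qA\qi\qA^*$ is \emph{primitive}, that is, its components are coprime. By \eqref{eq:hopf}, $\vec e_1$ determines $b/a$. So the curve determines $\qA$ up to a constant complex right factor and up to the replacement $\qA\mapsto\qA\qj$, which changes the signs of $\vec e_1$ and $\tau$.

A rational curve is an \emph{RRMF curve} if it has a rational RMF with $\vec e_1$ tangent to it. Any rational frame with the same first vector as the frame of $\qA$ arises from the latter by a rotation through an angle $\theta$ with $e^{\qi\theta}\in\CC(t)$. We can write $e^{\qi\theta}=w/\bar w$ with $w\in\CC[t]$: take a real multiple of $1+e^{\qi\theta}$, or $w=\qi$ if this vanishes. The rotated frame is then the frame of $\qA w$. Passing from $\qA$ to $\qA w$ adds $\IM(w'/w)$ to $\tau/\sigma$. Therefore the curve \eqref{eq:hodograph} is an RRMF curve if and only if
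\begin{equation}
  \label{eq:han}
  \tau/\sigma=-\IM(w'/w)\quad\text{for some } w\in\CC[t]\setminus\{0\}.
\end{equation}
This is Han's criterion \cite{han08}. If $\qA$ has positive speed and satisfies it, we call $\qA$ an \emph{RRMF polynomial}, whether it is reduced or not. We need the criterion in partial fractions.

\begin{lemma}
  \label{lem:han}
  Let $\sigma$ be positive on $\R$ and let $z_1,\dots,z_d$ be its distinct zeros in the upper half-plane. Then \eqref{eq:han} holds if and only if, for some $k\in\Z^d$, the twist equals
  \begin{equation}
    \label{eq:tau-k}
    \tau_k\coloneqq\sigma\sum_{\nu=1}^d\frac{k_\nu\IM z_\nu}{(t-z_\nu)(t-\bar z_\nu)} .
  \end{equation}
  In this case, up to a complex constant and a real polynomial factor,
  \begin{equation}
    \label{eq:w}
    w=\prod_{k_\nu>0}(t-\bar z_\nu)^{k_\nu}\prod_{k_\nu<0}(t-z_\nu)^{-k_\nu}.
  \end{equation}
\end{lemma}

\begin{proof}
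  A zero $z$ of $w$ contributes $\IM z/((t-z)(t-\bar z))$ to $\IM(w'/w)$. Real zeros contribute nothing, and the contributions of $z$ and $\bar z$ cancel. The remaining terms have distinct poles, and these must be zeros of $\sigma$.
\end{proof}

\begin{definition}
  The vector $k$ is the \emph{spectrum} of the RRMF polynomial $\qA$. If $\qA$ is reduced, the \emph{type} of $\qA$, and of the curves \eqref{eq:hodograph}, is $(m,\ell)$ with $m=\deg\qA$ and $\ell=\sum_\nu|k_\nu|$.
\end{definition}

For reduced $\qA$ and $w$ as in \eqref{eq:w}, the polynomial $\qA w$ has no real factor. Hence $m+\ell$ is the exact quaternionic degree of the RMF. Note also that $k_\nu$ is $2\qi$ times the residue of $(\tau/\sigma)\dd t$ at $z_\nu$.

\section{A Formula for All Rational RRMF Curves}
\label{sec:formula}

Planar PH curves always have a rational RMF, so we first identify them. An RMF satisfies
\begin{equation}
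  \label{eq:bishop}
  \vec e_1'=\kappa_2\vec e_2+\kappa_3\vec e_3,\qquad
  \vec e_2'=-\kappa_2\vec e_1,\qquad
  \vec e_3'=-\kappa_3\vec e_1
\end{equation}
with $\kappa_2=\vec e_1'\cdot\vec e_2$ and $\kappa_3=\vec e_1'\cdot\vec e_3$. We call a quaternion function \emph{planar} if its vector $\vec e_1$ stays in a great circle.

\begin{lemma}
  \label{lem:planar}
  For a rational quaternion function $\qB\neq0$ of twist zero, the following are equivalent: (i) $\qB$ is planar; (ii) $\kappa_2$ and $\kappa_3$ are linearly dependent over $\R$; (iii) the values of $\qB$ lie in a real subspace of dimension two. Moreover, every reduced planar polynomial has twist zero.
\end{lemma}

\begin{proof}
  If a constant unit vector $\vec n$ is orthogonal to $\vec e_1$, then $\vec n\cdot\vec e_2$ and $\vec n\cdot\vec e_3$ are constant by \eqref{eq:bishop}, and $\vec n\cdot\vec e_1'=0$ gives (ii). If (ii) holds, then $\vec n=\qB\vec n_0\qB^{-1}$ is constant for some unit vector $\vec n_0\perp\qi$. The equation $\vec n\qB=\qB\vec n_0$ defines a two-dimensional subspace, which gives (iii). If (iii) holds, write $\qB=\qC(\varphi+\psi\vec n_0)$ with a constant unit quaternion $\qC$, a constant unit vector $\vec n_0$, and real functions $\varphi$, $\psi$. The twist is $(\varphi\psi'-\varphi'\psi)\,\vec n_0\cdot\qi$. So either the frame is constant, or $\vec n_0\perp\qi$ and $\vec e_1\perp\qC\vec n_0\qC^{-1}$. This gives (i).

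  Now let $\qA$ be reduced and planar. After a rotation we have $\vec e_1\perp\qj$, so that $\bar ab$ is real by \eqref{eq:hopf}. Being coprime, $a$ and $b$ are then real up to a common constant factor, and $\tau=0$.
\end{proof}

Formula \eqref{eq:bryant} below is a real form of the representation of Legendrian curves used by Bryant \cite{bryant82}. Formula \eqref{eq:curve} is the envelope construction of \cite{FaroukiSir11}, written in an RMF.

\begin{theorem}
  \label{th:formula}
  Let $f,g,h\in\R(t)$ with $g$ non-constant and $f\notin\Span(1,g,g^2)$. Let $(\vec e_1,\vec e_2,\vec e_3)$ be the frame of
  \begin{equation}
    \label{eq:bryant}
    \qB=1+\Bigl(2f-g\frac{f'}{g'}\Bigr)\qi+g\qj-\frac{f'}{g'}\qk .
  \end{equation}
  This is an RMF. With $\psi=\kappa_3/\kappa_2$ and $\varphi=h'/\psi'$, the curve
  \begin{equation}
    \label{eq:curve}
    \vec r=-\frac{\varphi'}{\kappa_2}\vec e_1+\varphi\,\vec e_2+(\psi\varphi-h)\vec e_3
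  \end{equation}
  is either constant or a non-planar RRMF curve with this frame. Every non-planar rational RRMF curve, with any of its RMFs, arises in this way.
\end{theorem}

\begin{proof}
  For \eqref{eq:bryant} we have $\vec x\cdot\vec y=2f$ and $\vec x'\cdot\vec y=f'$, so $\tau=(\vec x\cdot\vec y)'-2\vec x'\cdot\vec y=0$. The components $1$ and $g$ are linearly independent. Condition (iii) would therefore force $f'/g'\in\Span(1,g)$ and $f\in\Span(1,g,g^2)$. Thus $\qB$ is not planar, and $\kappa_2\ne0$, $\psi'\ne0$ by Lemma~\ref{lem:planar}.

  By \eqref{eq:bishop}, the derivative of $\vec r=r_1\vec e_1+r_2\vec e_2+r_3\vec e_3$ is parallel to $\vec e_1$ if and only if
  \[
    r_2'+\kappa_2r_1=r_3'+\kappa_3r_1=0 .
  \]
  The curve \eqref{eq:curve} satisfies these equations. Conversely, for any rational solution put $h=\psi r_2-r_3$. Then $h'=\psi'r_2$, and $\vec r$ is given by \eqref{eq:curve}.

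  It remains to show that a non-planar $\qB$ of twist zero has the form \eqref{eq:bryant} up to a real factor. By Lemma~\ref{lem:planar}, $\vec x\ne0$. If $\vec x=\varrho\vec c$ with a constant vector $\vec c$, then \eqref{eq:bilinear} shows that $\vec c\cdot\vec y$ is a constant multiple of $\varrho$, and (iii) holds. So $u$ and $p$ are linearly independent. After division by $u$ we have $\vec x=(1,g)$ with $g$ non-constant. Put $2f=\vec x\cdot\vec y=v-gq$. Then $\tau=0$ says $f'=-g'q$, which yields \eqref{eq:bryant}. Finally, $f\in\Span(1,g,g^2)$ would again imply (iii).
\end{proof}

Cancellations make it hard to read off the type of the curve from $f$ and $g$. For the classification we need another method.

\section{Existence of PH Curves with Prescribed Speed and Twist}
\label{sec:existence}

By Lemma~\ref{lem:han}, we have to decide when a quaternion polynomial with speed $\sigma$ and twist $\tau_k$ exists. We do this for arbitrary twist. Throughout this section, $\sigma$ is positive on $\R$ and of degree $2m\ge2$, and $\tau\in\R[t]$ has degree at most $2m-2$.

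Let $\Herm_m$ be the real vector space of \emph{kernels} $H(s,t)=\sum_{i,j=0}^mH_{ij}s^it^j$ with Hermitian coefficient matrix, and put $\Herm_{-1}=\{0\}$. Rank and positive semidefiniteness ($H\succeq0$) refer to this matrix. For $c\in\CC[t]$ we write $[c]=\bar c(s)c(t)$. A kernel $H\succeq0$ of rank $n$ is a sum $[c_1]+\dots+[c_n]$ with linearly independent $c_i$, and these are unique up to a unitary transformation. We denote their complex span by $V(H)$. If $c\in V(H)$, then $H-\varepsilon[c]\succeq0$ for small $\varepsilon>0$.

Define the linear map $\Phi(H)=(\sigma_H,\tau_H)$ by
\[
  \sigma_H(t)=H(t,t),\qquad
  \tau_H(t)=\frac1{2\qi}(\partial_tH-\partial_sH)(t,t).
\]
These are real polynomials of degrees at most $2m$ and $2m-2$, so the target of $\Phi$ has dimension $4m$. We have $\Phi(H)=0$ if and only if $H$ and $\partial_tH$ vanish for $s=t$, that is, $H\in(s-t)^2\Herm_{m-2}$. Under multiplication of kernels, semidefiniteness is preserved, $\sigma_H$ is multiplicative, and $\tau_H/\sigma_H$ is additive.

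The kernel of $\qA=a+\qj b$ is $H_\qA=[a]+[b]$, and $\Phi(H_\qA)$ consists of the speed and twist of $\qA$. The unitary transformations of $(a,b)$ are the maps $\qA\mapsto\qC\qA e^{\qi\theta}$ with a unit quaternion $\qC$. Hence $H_\qA$ determines the hodograph $\qA\qi\qA^*$ up to a rotation. We are thus looking for the kernels of rank at most two in
\[
  F(\sigma,\tau)=\{H\in\Herm_m : H\succeq0,\ \Phi(H)=(\sigma,\tau)\}.
\]
This set is convex and closed. It is bounded, because $\int_0^1\sigma_H\dd t$ is at least a positive constant times the trace of $H\succeq0$. Describing sums of squares by such sets of Gram matrices is standard, see for example \cite{BPSV19}. What is special here is that one linear function finds the points of low rank, namely
\[
  E(H)=\int_0^1(\partial_s\partial_tH)(t,t)\dd t .
\]

\begin{lemma}
  \label{lem:exchange}
  If $H$ maximizes $E$ on $F(\sigma,\tau)$, then no non-zero element of $V(H)$ vanishes at two non-real conjugate points.
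\end{lemma}

\begin{proof}
  Suppose that $c=(t-z)(t-\bar z)e\in V(H)$ with $z\notin\R$ and $e\ne0$. Consider
  \begin{align*}
    D&=\tfrac12[(t-z)^2e]+\tfrac12[(t-\bar z)^2e]-[c]\\
     &=\tfrac12\bigl((s-\bar z)(t-z)-(s-z)(t-\bar z)\bigr)^2[e]
      =-2(\IM z)^2(s-t)^2[e].
  \end{align*}
  The first expression shows that $H+\varepsilon D\succeq0$ for small $\varepsilon>0$. The last one shows that $\Phi(D)=0$ and $E(D)=4(\IM z)^2\int_0^1|e|^2\dd t>0$. This contradicts maximality.
\end{proof}

\begin{lemma}
  \label{lem:finite}
  The set $F(\sigma,\tau)$ contains at most $N_m=\frac1{2m-1}\binom{2m-1}{m}^2$ kernels of rank at most two.
\end{lemma}

\begin{proof}
  Extend $\Phi$ complex linearly to all complex matrices of size $m+1$. Those of rank at most two form a projective variety $X$ of degree $\prod_{i=0}^{m-2}\binom{m+1+i}{2}/\binom{2+i}{2}=N_m$ \cite[Example~19.10]{harris92}. Each of them can be written as $H=c(s)a(t)+e(s)b(t)$ with linearly independent $a$, $b$. If $\Phi(H)=0$, then $ca+eb=ca'+eb'=0$, and $ab'-a'b\neq0$ gives $c=e=0$. Hence $X$ is disjoint from $\mathbb P(\ker\Phi)$.

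  The latter is a hyperplane in the projective space $L=\mathbb P(\Phi^{-1}(\CC\cdot(\sigma,\tau)))$. A projective variety that misses a hyperplane is finite. So $X\cap L$ is finite, and by Bézout's theorem it has at most $N_m$ points. Each of them has exactly one representative with $\Phi(H)=(\sigma,\tau)$.
\end{proof}

\begin{theorem}
  \label{th:speed-twist}
  Let $\sigma$ and $\tau$ be as above.
  \begin{enumerate}
  \item A quaternion polynomial with speed $\sigma$ and twist $\tau$ exists if and only if $F(\sigma,\tau)\neq\emptyset$. Every maximizer of $E$ is the kernel of such a polynomial.
  \item A reduced one exists if and only if $F(\sigma,\tau)$ contains a kernel of rank at least two. In this case every maximizer of $E$ is the kernel of a reduced polynomial.
  \item Up to rigid displacements, there are at most $N_m$ curves $\int\qA\qi\qA^*\dd t$ for which $\qA$ has speed $\sigma$ and twist $\tau$.
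  \end{enumerate}
\end{theorem}

\begin{proof}
  The conditions are necessary, since $H_\qA\in F(\sigma,\tau)$ and since $a$, $b$ are linearly independent if $\qA$ is reduced of degree $m\ge1$.

  Let $F(\sigma,\tau)$ be non-empty. By compactness, $E$ has a maximizer $H$. Vanishing at $\qi$ and at $-\qi$ imposes two linear conditions, so Lemma~\ref{lem:exchange} gives $\dim V(H)\le2$. Hence $H=[a]+[b]$, which proves the first claim.

  For any $\sum_i[c_i]\in F(\sigma,\tau)$ and real $t$, Lagrange's identity reads
  \[
    \sigma\sum_i|c_i'|^2=\tfrac14\sigma'^2+\tau^2+\sum_{i<j}|c_ic_j'-c_i'c_j|^2 .
  \]
  So $E$ is strictly larger on kernels of rank at least two than on kernels of rank one. Under the condition of the second claim, $H$ therefore has rank two. A common zero $z$ of $a$ and $b$ would be non-real, because $\sigma>0$. Some non-zero element of $V(H)$ would then vanish at $\bar z$ as well, contrary to Lemma~\ref{lem:exchange}. Thus $a+\qj b$ is reduced.

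  The third claim is Lemma~\ref{lem:finite}.
\end{proof}

\begin{remark}
  The Fejér--Riesz theorem writes a positive polynomial as one Hermitian square. Theorem~\ref{th:speed-twist} says that two squares suffice if the twist has to be preserved as well. In particular, the pairs $(\sigma,\tau)$ of the quaternion polynomials of degree $m$ without real zeros form a convex cone.
\end{remark}

\section{Classification of RRMF Curves}
\label{sec:classification}

We first fix the speed. Let $\sigma$ be as in Section~\ref{sec:existence}, with leading coefficient $\sigma_{2m}$ and with zeros $z_1,\dots,z_d$ of multiplicities $n_1,\dots,n_d$ in the upper half-plane. For $c\in\R$, the kernel
\[
  G_{z,c}=\tfrac{1+c}2[t-z]+\tfrac{1-c}2[t-\bar z]
\]
is the unique element of $\Herm_1$ with $\Phi(G_{z,c})=((t-z)(t-\bar z),\,c\IM z)$. For $k\in\R^d$ define $\tau_k$ by \eqref{eq:tau-k} and put $H_k=\sigma_{2m}\prod_\nu(G_{z_\nu,k_\nu/n_\nu})^{n_\nu}$. Then $\Phi(H_k)=(\sigma,\tau_k)$. So $F(\sigma,\tau_k)$ is non-empty precisely when $k$ belongs to
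\[
  K_\sigma=\{k\in\R^d : H_k+(s-t)^2X\succeq0\text{ for some }X\in\Herm_{m-2}\}.
\]

\begin{theorem}
  \label{th:lattice}
  The set $K_\sigma$ is compact, convex, and symmetric about the origin, and it contains the box $\prod_\nu[-n_\nu,n_\nu]$. Moreover:
  \begin{enumerate}
  \item The spectra of the RRMF polynomials of speed $\sigma$ are exactly the points of $K_\sigma\cap\Z^d$. Each of them that is not a corner of the box is the spectrum of a reduced polynomial.
  \item Up to rigid displacements, only finitely many polynomial RRMF curves satisfy $\|\vec r'\|=\sigma$.
  \item If $m\ge2$, at least one of these is non-planar and has a primitive hodograph.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The kernels $H\succeq0$ with $\sigma_H=\sigma$ form a compact convex set, and so do their twists. The set $K_\sigma$ is the preimage of the latter set under the injective linear map $k\mapsto\tau_k$. Exchanging $s$ and $t$ changes the sign of $\tau_H$, which gives the symmetry. The box is contained in $K_\sigma$ since $G_{z,c}\succeq0$ for $|c|\le1$.

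  The description of the spectra follows from Lemma~\ref{lem:han} and Theorem~\ref{th:speed-twist}. If a lattice point $k$ is not the spectrum of a reduced polynomial, a maximizer of $E$ on $F(\sigma,\tau_k)$ has the form $[c]$ with $c\bar c=\sigma$. By Lemma~\ref{lem:exchange}, $c$ vanishes at only one point of each pair $z_\nu$, $\bar z_\nu$. Hence $k_\nu=\pm n_\nu$ for all $\nu$.

  For a polynomial curve with $\|\vec r'\|=\sigma$, the factor $\lambda$ in \eqref{eq:hodograph} is a polynomial without real zeros. Replacing $\qA$ by $\qA\qj$ if necessary, we have $\lambda=c\bar c$ with $c\in\CC[t]$. So the hodograph is generated by $\qA c$, which has speed $\sigma$. By Theorem~\ref{th:speed-twist}, each of the finitely many lattice points accounts for at most $N_m$ curves.

  If $m\ge2$, then $(1,0,\dots,0)$ lies in the box and is not a corner. A reduced polynomial with this spectrum is non-planar by Lemma~\ref{lem:planar}.
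\end{proof}

Next we let the speed vary and ask which spectra are possible at all.

\begin{lemma}
  \label{lem:total-twist}
  If $\qA$ is reduced of degree $m\ge1$, then $\bigl|\int_\R(\tau/\sigma)\dd t\bigr|<\pi m$.
\end{lemma}

\begin{proof}
  By the fundamental theorem of algebra for quaternions \cite{niven41}, $\qA=\qC(t-h_1)\cdots(t-h_m)$ with $\qC,h_i\in\HH$. No $h_i$ is real. By the product rule, $\qA^{-1}\qA'$ is a sum of $m$ terms, each obtained from some $(t-h_i)^{-1}$ by an inner automorphism. With \eqref{eq:velocity} we get
  \[
    \frac{\sqrt{\tau^2+|ab'-a'b|^2}}{\sigma}=|\vect(\qA^{-1}\qA')|
    \le\sum_{i=1}^m\frac{|\vect h_i|}{|t-h_i|^2}.
  \]
  Each term on the right has integral $\pi$, and $ab'-a'b$ is not the zero polynomial.
\end{proof}

\begin{lemma}
  \label{lem:open}
  Let $|S|<m$. Every pair $(\sigma,\tau)$ of degrees at most $2m$ and $2m-2$ that is sufficiently close to $\bigl((1+t^2)^m,\,S(1+t^2)^{m-1}\bigr)$ is the speed and twist of a reduced polynomial of degree $m$.
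\end{lemma}

\begin{proof}
  We use the basis $c_j=(t-\qi)^j(t+\qi)^{m-j}$, $0\le j\le m$. The given pair belongs to
  \[
    a_0=\sqrt{\tfrac{m+S}{2m}}\,c_m,\qquad b_0=\sqrt{\tfrac{m-S}{2m}}\,c_0 .
  \]
  All nearby pairs $(a,b)$ of degree at most $m$ are coprime and of degree $m$. So it suffices to show that $(a,b)\mapsto\Phi([a]+[b])$ is a submersion at $(a_0,b_0)$.

  The image of the differential of $(a,b)\mapsto[a]+[b]$ consists of the Hermitian kernels $H=\sum h_{ij}\bar c_i(s)c_j(t)$ with $h_{ij}=0$ whenever $0<i,j<m$. It has dimension $4m$, as does the target of $\Phi$. Suppose that $\Phi(H)=0$ for such an $H$. With $\zeta=(t-\qi)/(t+\qi)$ we have
  \[
    \bar c_ic_j=(1+t^2)^m\zeta^{j-i},\qquad \frac{c_j'}{c_j}=\frac m{t+\qi}+j\frac{\zeta'}\zeta .
  \]
  The vanishing of $H$ and $\partial_tH$ for $s=t$ gives $\sum h_{ij}\zeta^{j-i}=\sum jh_{ij}\zeta^{j-i}=0$. Thus $\sum h_{ij}=\sum jh_{ij}=0$ along every diagonal $j-i=\text{const}$. Only the first and the last entry of a diagonal can be non-zero, so $H=0$.
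\end{proof}

\begin{theorem}
  \label{th:spectra}
  Let $n_1,\dots,n_d$ be positive integers with sum $m$, and let $k\in\Z^d$. The following are equivalent:
  \begin{enumerate}
  \item There is a reduced RRMF polynomial of degree $m$ with spectrum $k$ whose speed has zeros $z_\nu$ of multiplicities $n_\nu$.
  \item $|k_1+\dots+k_d|<m$.
  \end{enumerate}
  In this case the $z_\nu$ can be any distinct points sufficiently close to $\qi$.
\end{theorem}

\begin{proof}
  Put $S=\sum k_\nu$. Since $\int_\R(\tau_k/\sigma)\dd t=\pi S$, Lemma~\ref{lem:total-twist} shows that the first statement implies the second. Conversely, let $|S|<m$ and $\sigma=\prod_\nu((t-z_\nu)(t-\bar z_\nu))^{n_\nu}$. If all $z_\nu$ tend to $\qi$, then $(\sigma,\tau_k)$ tends to $((1+t^2)^m,S(1+t^2)^{m-1})$. Now apply Lemmas~\ref{lem:open} and~\ref{lem:han}.
\end{proof}

\begin{corollary}
  \label{cor:types}
  Non-planar RRMF curves of type $(m,\ell)$ exist if and only if $m\ge2$ and $(m,\ell)\ne(2,0)$. They can be chosen polynomial of degree $2m+1$. For $m\ge2$, the RRMF polynomials of degree $m$ do not form a semialgebraic set.
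\end{corollary}

\begin{proof}
  For $m\ge2$ and $\ell\ge1$, take simple zeros and $k=(\lceil\ell/2\rceil,-\lfloor\ell/2\rfloor,0,\dots,0)$. The curve $\int\qA\qi\qA^*\dd t$ is non-planar by Lemma~\ref{lem:planar}.

  The other cases are known \cite{choi02,han08,FGGSS17} and are quickly recovered. For $m\ge3$ and $\ell=0$, take $g=t$ and $f=t^m$ in \eqref{eq:bryant}. The result is reduced, because a common zero of $a$ and $b$ would satisfy the incompatible equations $|t|^m=1/(m-2)$ and $|t|^{m-2}=1/m$. For $m\le1$ we have $\ell=0$ by Theorem~\ref{th:spectra}. If $m\le2$ and $\tau=0$, comparing coefficients in \eqref{eq:bilinear} shows that the coefficients of $\qA$ span an isotropic subspace for the symplectic form $\vec x\cdot\tilde{\vec y}-\tilde{\vec x}\cdot\vec y$. It has dimension at most two, so $\qA$ is planar.

  On the set of RRMF polynomials of degree $m\geq2$ with square-free speed, the integer $\sum|k_\nu|$ is continuous and unbounded. This set therefore has infinitely many connected components and is not semialgebraic. Having square-free speed is a semialgebraic condition, so the last claim follows.
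\end{proof}

The non-planar polynomial RRMF curves of lowest degree are thus the quintics $\int\qA\qi\qA^*\dd t$ with $\qA$ reduced and quadratic. We call two quadratic polynomials \emph{equivalent} if they are related by the following operations: multiplication by a non-zero quaternion from the left, multiplication by a non-zero complex number or by $\qj$ from the right, and the substitutions
\[
  \qA(t)\mapsto(\gamma t+\delta)^2\qA\Bigl(\frac{\alpha t+\beta}{\gamma t+\delta}\Bigr),
  \qquad \alpha,\beta,\gamma,\delta\in\R,\quad\alpha\delta-\beta\gamma>0 .
\]
They preserve reducedness, planarity, the RRMF property, and the type.

\begin{theorem}
  \label{th:quintics}
  Let $\ell\ge1$. Put $S=0$ and $I=(-1,1)$ if $\ell$ is even, and $S=1$ and $I=(0,1)$ if $\ell$ is odd. For $\xi\in I$ define $\varrho\in(0,1)$, $P$, and $Q$ by
  \begin{equation}
    \label{eq:rho}
    \varrho^2=\frac{(1-\xi)\bigl((1+\xi)^2-S^2\bigr)}{(1+\xi)\bigl(\ell^2-(1-\xi)^2\bigr)},\qquad
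    P=\frac{S+\ell\varrho}{\sqrt{1-\varrho^2}},\qquad
    Q=\frac{S-\ell\varrho}{\sqrt{1-\varrho^2}} .
  \end{equation}
  Then
  \begin{equation}
    \label{eq:quintic}
    \qA=1-\xi t^2+Qt\,\qi+\sqrt{1-\xi^2}\,t^2\qj+\frac{P-\xi Q}{\sqrt{1-\xi^2}}\,t\,\qk
  \end{equation}
  is a reduced non-planar RRMF polynomial of type $(2,\ell)$. Conversely, every reduced non-planar quadratic RRMF polynomial is equivalent to one of these or to $1-t^2+t\qi+\sqrt3\,t\qj$, which has type $(2,1)$.
\end{theorem}

\begin{proof}
  We begin with the converse. The substitutions act on the zeros of $\sigma$ by the orientation preserving isometries of the hyperbolic plane. So we may assume $z_1=\qi\mu$ and $z_2=\qi/\mu$ with $\mu\ge1$, and $\sigma=t^4+2\chi t^2+1$ with $2\chi=\mu^2+\mu^{-2}$. If $\mu=1$, we write the spectrum as $(k_1,0)$. Using $\qA\mapsto\qA\qj$, the substitution $t\mapsto-1/t$, and Theorem~\ref{th:spectra}, we arrange that $S=k_1+k_2\in\{0,1\}$ and $k_1\ge k_2$. Then $\ell=k_1-k_2$ has the parity of $S$, and $\ell\geq1$ by Corollary~\ref{cor:types}. Note that $\mu=1$ forces $\ell=S=1$.

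  By \eqref{eq:tau-k}, $\tau=Pt^2+Q$ with $P=k_1\mu+k_2/\mu$ and $Q=k_1/\mu+k_2\mu$. Put $\mu_\pm=\mu\pm1/\mu$ and $\varrho=\mu_-/\mu_+\in[0,1)$. Then $P+Q=S\mu_+$ and $P-Q=\ell\mu_-$, which are the last two equations of \eqref{eq:rho}. The kernels with $\Phi(H)=(\sigma,\tau)$ have the matrices
  \[
    M(\xi)=\begin{pmatrix}
      1&\qi Q&-\xi\\
      -\qi Q&2\chi+2\xi&\qi P\\
      -\xi&-\qi P&1
    \end{pmatrix},\qquad\xi\in\R .
  \]
  Among them, $G_{z_1,k_1}G_{z_2,k_2}$ belongs to $\xi=k_1k_2=(S^2-\ell^2)/4$. We compute
  \begin{align*}
    \det M(\xi)&=2(\chi+\xi)(1-\xi^2)-P^2-Q^2+2\xi PQ\\
    &=\tfrac12\mu_+^2\Bigl((1-\xi)\bigl((1+\xi)^2-S^2\bigr)-\varrho^2(1+\xi)\bigl(\ell^2-(1-\xi)^2\bigr)\Bigr).
  \end{align*}
  The kernel of $\qA$ is semidefinite of rank two, so $|\xi|\le1$ and $\det M(\xi)=0$.

  Let $\xi=\pm1$. Then $P=\xi Q$, the first and last rows are proportional, and we need $2\chi+2\xi-Q^2>0$. For $\xi=-1$ we get $S=0$, $\ell\ge2$, and $2\chi-2-Q^2=\mu_-^2(1-\ell^2/4)\le0$, which is impossible. For $\xi=1$ we get $\mu=1$ and $P=Q=1$. This is the kernel of $1-t^2+t\qi+\sqrt3\,t\qj$.

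  Let $|\xi|<1$. If $\ell=1$ and $\xi=0$, the kernel is $[t-z_1]G_{z_2,0}$, and $\qA$ is not reduced. In all other cases $\det M(\xi)=0$ is the first equation of \eqref{eq:rho}. We examine its right-hand side.
  \begin{itemize}
  \item For even $\ell$ it equals $(1-\xi^2)/(\ell^2-(1-\xi)^2)$ and always lies in $(0,1)$.
  \item For odd $\ell\ge3$ we need $\varrho>0$. This means $\xi>0$, and then the value is less than $1$.
  \item For $\ell=1$ it equals $(2-\xi-\xi^2)/(2+\xi-\xi^2)$. This is positive, and less than $1$ exactly for $\xi>0$.
  \end{itemize}
  Hence $\xi\in I$. The kernel of \eqref{eq:quintic} visibly agrees with $M(\xi)$ outside the central entry. That entry agrees too, because both determinants vanish and its cofactor is $1-\xi^2\ne0$. So $\qA$ is equivalent to \eqref{eq:quintic}.

  Now let $\ell$ and $\xi\in I$ be given. As just shown, $0<\varrho<1$. This determines $\mu>1$, and \eqref{eq:quintic} has the kernel $M(\xi)$ for $k=\frac12(S+\ell,S-\ell)\in\Z^2$. It is therefore an RRMF polynomial with spectrum $k$. If it were not reduced, its kernel would be a product of two elements of $\Herm_1$, hence equal to $G_{z_1,k_1}G_{z_2,k_2}$. But $(S^2-\ell^2)/4\notin I$. Non-planarity follows from Lemma~\ref{lem:planar}.
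\end{proof}

\section{Approximation and Interpolation}
\label{sec:density}

We treat arcs and closed curves together. Fix \emph{nodes} $t_0<\dots<t_N$ and put $I_\nu=[t_{\nu-1},t_\nu]$. In the \emph{open case}, the parameter domain is $[t_0,t_N]$. In the \emph{closed case}, $t_N=t_0+2\pi$, curves and frames are $2\pi$-periodic, and ``polynomial'' means trigonometric polynomial. Such curves are rational in the parameter $\tan(t/2)$. The quaternion function of a periodic frame may be antiperiodic. Its components are then approximated by trigonometric polynomials with frequencies in $\frac12+\Z$, and every product of two components is again periodic.

Convergence means uniform convergence of each derivative, and the $n$-jet of a function consists of its derivatives of orders $0,\dots,n$. We use Weierstrass' theorem in the following form.
\begin{itemize}
\item[(W)] A smooth function is the limit of polynomials that share with it the values of finitely many given continuous linear functionals.
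\end{itemize}
Indeed, we may assume that the functionals are independent. By density, there is a dual system consisting of polynomials, and it can be used to correct any approximating sequence.

The next lemma is a real algebraic counterpart of the approximation theorems for holomorphic Legendrian curves in \cite{AFL17}.

\begin{lemma}
  \label{lem:legendrian}
  Let $\qB$ be a smooth unit quaternion function of twist zero that is constant on no $I_\nu$, and let $n\ge0$. Then $\qB$ is the limit of functions of twist zero that have the same $n$-jets at the nodes and are quotients of a quaternion polynomial by a positive real polynomial.
\end{lemma}

\begin{proof}
  We may multiply $\qB$ from the left by a constant unit quaternion $\qC$. The vector $\vec x=(u,p)$ vanishes only where $\vec e_2=-\qj$, and the image of $\vec e_2$ has measure zero in the sphere. The function $\Delta=up'-u'p$ is half the $\qj$-component of $\qB^*\qB'+\qB'\qB^*$. Multiplication by $\qC$ fixes the first summand and rotates the second, which is a non-zero vector somewhere in each $I_\nu$. So for almost every $\qC$, the vector $\vec x$ has no zero and $\Delta$ vanishes identically on no $I_\nu$. We assume both.

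  Write $L_{\vec x}\vec y=\vec x\cdot\vec y'-\vec x'\cdot\vec y$ and $\vec x^\perp=(-p,u)$. We have $L_{\vec x}\vec y=0$ by \eqref{eq:bilinear}, and for every function $h$,
  \begin{equation}
    \label{eq:corrections}
    L_{\vec x}(h\vec x)=h'|\vec x|^2,\qquad L_{\vec x}(h\vec x^\perp)=-2h\Delta .
  \end{equation}

  \emph{Step 1: making $\vec x$ polynomial.} Choose smooth $\varphi_\nu$ with support in the interior of $I_\nu$ and $\int_{I_\nu}\varphi_\nu\Delta|\vec x|^{-2}\dd t\ne0$. By (W), take a polynomial $\tilde{\vec x}$ close to $\vec x$ with the same $(n+1)$-jets at the nodes, and let $\tilde\Delta$ be its Wronskian. Put
  \[
    \tilde{\vec y}=\vec y+\sum_\nu c_\nu\varphi_\nu\tilde{\vec x}^\perp+h\tilde{\vec x},\qquad
    h(t)=\int_{t_0}^t\frac{2\tilde\Delta\sum_\nu c_\nu\varphi_\nu-L_{\tilde{\vec x}}\vec y}{|\tilde{\vec x}|^2},
  \]
  where the constant $c_\nu$ is determined by requiring that the integral over $I_\nu$ vanishes. Then $L_{\tilde{\vec x}}\tilde{\vec y}=0$ by \eqref{eq:corrections}. The function $h$ has zero $n$-jets at the nodes and is periodic in the closed case. If $\tilde{\vec x}\to\vec x$, then $L_{\tilde{\vec x}}\vec y\to0$, hence $c_\nu\to0$ and $\tilde{\vec y}\to\vec y$. It therefore suffices to approximate a solution $(\vec x,\vec y)$ of $L_{\vec x}\vec y=0$ in which $\vec x$ is polynomial and $\Delta\not\equiv0$.

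  \emph{Step 2: making $\vec y$ rational.} Now $\Delta$ has finitely many zeros in the parameter domain, of multiplicity at most $\mu$, say. By (W), there are polynomials $\vec Y_j\to\vec y$ with the same $(n+\mu+1)$-jets as $\vec y$ at these zeros and at the nodes. Then $L_{\vec x}\vec Y_j$ tends to $0$ and has zero $(n+\mu)$-jets at all these points. Hence $h_j=L_{\vec x}\vec Y_j/(2\Delta)$ has no pole in the parameter domain, so it can be written with a positive denominator. Its $n$-jets at the nodes vanish. Taylor's formula with integral remainder at the zeros of $\Delta$ shows that $h_j\to0$. By \eqref{eq:corrections}, $\vec y_j=\vec Y_j+h_j\vec x^\perp$ satisfies $L_{\vec x}\vec y_j=0$. The pairs $(\vec x,\vec y_j)$ are the required approximations.
\end{proof}

\begin{lemma}
  \label{lem:perturb}
  A smooth regular arc with a given RMF is the limit of non-planar arcs with RMFs that coincide with the given arc and frame near both ends.
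\end{lemma}

\begin{proof}
  Let the arc $\vec c$ lie in a plane with unit normal $\vec n$. An interior perturbation within this plane does not affect the RMF near the ends. So we may assume that the part of $\vec c$ outside some interior interval $J$ spans the plane. Take linearly independent smooth functions $\varphi_1$, $\varphi_2$ with support in $J$ and consider the non-planar arcs
  \[
    \vec c_\theta=\vec c+\varepsilon(\varphi_1\cos\theta+\varphi_2\sin\theta)\vec n .
  \]
  The RMF of $\vec c_\theta$ carries $\vec n$ to a vector that makes a small signed angle $\omega(\theta)$ with $\vec n$ at the end point. The function $\omega$ is continuous, and reflection in the plane gives $\omega(\theta+\pi)=-\omega(\theta)$. Hence $\omega$ has a zero for every small $\varepsilon>0$.
\end{proof}

We reach the prescribed points by adjusting the speed along a fixed tangent indicatrix, a device familiar from convex integration, see for example \cite{ghomi07}.

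\begin{theorem}
  \label{th:density}
  Let $\vec c$ be a smooth regular curve with an RMF, both periodic in the closed case, and let $n\ge1$. There are regular polynomial curves $\vec r_j$ with rational RMFs such that
  \begin{enumerate}
  \item the curves and their frames converge to $\vec c$ and its frame, and
  \item at every node, the curves and their frames have the same $n$-jets as $\vec c$ and its frame.
  \end{enumerate}
  If on no $I_\nu$ the tangent indicatrix of $\vec c$ lies in a circle, then $\vec r_j$ can in addition be given the same arc length as $\vec c$ on every $I_\nu$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:perturb}, we may assume that $\vec c$ is planar on no $I_\nu$. Under the additional hypothesis this holds from the start. Let $\vec F=\vec e_1$, or $\vec F=(1,\vec e_1)\in\R^4$ if arc lengths are to be matched. In both cases the components of $\vec F$ are linearly independent on each $I_\nu$. So there are three, respectively four, smooth functions $\psi_{\nu i}$ with support in the interior of $I_\nu$ for which the vectors $\int_{I_\nu}\psi_{\nu i}\vec F\dd t$ form a basis.

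  Lift the frame of $\vec c$ to a unit quaternion function $\qB$ and take $\qB_j\to\qB$ from Lemma~\ref{lem:legendrian}. Let $\qA_j$ be the numerator of $\qB_j$, let $\sigma_j=\qA_j\qA_j^*$, and form $\vec F_j$ from its frame. For large $j$ we have $\sigma_j>0$, and the vectors $\int_{I_\nu}\psi_{\nu i}\vec F_j\dd t$ still form a basis. Hence we can add to $\varrho=\|\vec c'\|$ a linear combination of the $\psi_{\nu i}$ and obtain functions $\varrho_j\to\varrho$ with
  \[
    \int_{I_\nu}\varrho_j\vec F_j\dd t=\int_{I_\nu}\varrho\,\vec F\dd t\qquad\text{for all }\nu .
  \]
  Apply (W) to $\varrho_j/\sigma_j$. This gives polynomials $\lambda_j$ such that $\lambda_j\sigma_j\to\varrho$, and such that $\lambda_j\sigma_j$ and $\varrho_j$ have the same $n$-jets at the nodes and the same integrals against $\vec F_j$ over each $I_\nu$. For large $j$ we have $\lambda_j>0$, and
  \[
    \vec r_j(t)=\vec c(t_0)+\int_{t_0}^t\lambda_j\qA_j\qi\qA_j^*
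  \]
  with the frame of $\qA_j$ has all the stated properties. In the closed case the integrand has mean value zero, so $\vec r_j$ is a trigonometric polynomial.
\end{proof}

\begin{corollary}
  \label{cor:knots}
  \leavevmode
  \begin{enumerate}
  \item At finitely many parameter values, prescribe the $n$-jet of a regular curve and a unit normal vector $\vec e_2$. These data are interpolated by a single polynomial curve, regular between the first and the last value, and its rational RMF.
  \item A smooth regular closed curve is a $C^2$-limit of regular closed rational RRMF curves if and only if its RMF is periodic.
  \item Every tame knot type contains a regular closed rational RRMF curve.
  \end{enumerate}
\end{corollary}

\begin{proof}
  A rational frame is bounded and hence continuous on the real projective line. Periodicity of the RMF is preserved under $C^2$-limits. Together with Theorem~\ref{th:density}, this proves the second statement.

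  For the other two, start with a smooth regular curve that has the given jets, or the given knot type, and contains a straight segment in the interior of each $I_\nu$. In coordinates $\R\times\CC$, replace such a segment $(t,0)$ by the coil
  \[
    \bigl(t,\ \varepsilon\omega^{-1}\varphi(t)e^{\qi\omega t}\bigr),\qquad0\le\varepsilon\le1,
  \]
  where $\varphi$ is a non-zero real bump function. The coil is a graph over the segment at distance $O(1/\omega)$, so the knot type is unchanged for large $\omega$. By the Gauss--Bonnet theorem, the RMF behind the coil is turned through the signed spherical area enclosed by the coil's tangent indicatrix. This area is continuous in $\varepsilon$ and zero for $\varepsilon=0$. For $\varepsilon=1$ it equals $\omega\int(1-(1+\varphi^2)^{-1/2})\dd t+O(1)$, which exceeds $2\pi$ for large $\omega$. Thus every turning angle is attained, and we can make the RMF meet the given normals, or close up. Now apply Theorem~\ref{th:density} and recall that embeddedness and knot type are stable under $C^1$-small perturbations.
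\end{proof}

\section{Examples and Observations}
\label{sec:examples}

The cases $\ell=2$ and $\ell=1$ of Theorem~\ref{th:quintics} are the Class~I and Class~II quintics of \cite{FGMS09,FS12}. That $\ell>m$ is possible at all was discovered in \cite{cheng16}. Our first example exhibits infinitely many such types in one family and can be checked by hand.

\begin{example}
  For $P>1$ let $\qA=1-Pt\qi+t^2\qj+Pt\qk$. It generates the PH quintic
  \[
    \vec r(t)=\Bigl(t-\tfrac15t^5,\ P\bigl(t^2-\tfrac12t^4\bigr),\ -\tfrac23(P^2+1)t^3\Bigr)
  \]
  with $\sigma=t^4+2P^2t^2+1$ and $\tau=P(t^2-1)$. Put $Y=\sqrt{2P^2-2}$ and $c=t^2+1+\qi Yt$. Then $c\bar c=\sigma$ and $\tau/\sigma=-(P/Y)\IM(c'/c)$. Hence $\vec r$ is an RRMF curve if and only if $P/Y$ is an integer $n$, that is,
  \[
    P^2=\frac{2n^2}{2n^2-1}\in\Bigl\{2,\frac87,\frac{18}{17},\frac{32}{31},\dots\Bigr\}.
  \]
  The RMF is the frame of $\qA c^n$, of quaternionic degree $2n+2$. This is \eqref{eq:quintic} with $\xi=0$ and $\ell=2n$.
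\end{example}

\begin{example}
  For $\ell=3$ and $\xi=\frac12$, Equation~\eqref{eq:rho} gives $\varrho^2=\frac1{21}$, $P=(\sqrt{21}+3)/\sqrt{20}$, and $Q=(\sqrt{21}-3)/\sqrt{20}$. The resulting quintic has speed $t^4+\frac{11}5t^2+1$ and spectrum $(2,-1)$.
\end{example}

\begin{remark}
  For $\ell\ge3$, Equation~\eqref{eq:rho} implies $\varrho^2\le1/(\ell^2-4)$. Frames of high degree on quintics thus require nearly coincident zeros of the speed, as in the proof of Theorem~\ref{th:spectra}. That theorem also shows that the number of RRMF curves of a given speed, although finite, is unbounded for every fixed $m\ge2$.

  For $\ell=2$ we get $\varrho^2=(1-\xi)/(3-\xi)$. So the corner $(1,-1)$ is the spectrum of a reduced polynomial exactly when $0<\varrho^2<\frac12$. The exception for corners in Theorem~\ref{th:lattice} cannot be dropped.
\end{remark}

\section{Conclusion}

The RRMF condition can be solved in closed form if degrees are ignored, and by convex optimization and a search for lattice points if the speed is prescribed. This determines all spectra, all types, and all quintics. The classification concerns the spherical part of a framing motion, so the linear methods of \cite{kalkan22,SS-partial} carry it over to rational curves with any prescribed denominator. In each fixed degree, RRMF curves are rigid in the sense that the speed determines them up to finitely many choices. Without a bound on the degree, they approximate and interpolate every rotation-minimizing motion.

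Theorem~\ref{th:density} gives no degree estimate, and the hodographs it produces need not be primitive. The least degree that suffices for all Hermite data of a given order, if there is one, remains to be determined.

\end{document}
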